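\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\NN}{{\mathbb N}}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title{A short proof of Cobham's theorem for substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Durand proved in 2011 that, for multiplicatively independent Perron numbers
$\alpha$ and $\beta$, the sequences that are both $\alpha$-substitutive and
$\beta$-substitutive are exactly the ultimately periodic ones. His proof
completed a series of papers and depends on several of them.

We give a short self-contained proof. It is a single argument for all
substitutions, whether or not they are primitive, growing or erasing, and it
uses neither syndeticity nor linear recurrence.
\end{abstract}

\maketitle

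\section{Introduction}

Whether a finite automaton can recognize a set of integers from their digits
depends very much on the base. This was made precise in 1969.

\medskip

{\bf Cobham's theorem.} \cite{Cob69}
{\it Let $p,q\geq 2$ be integers with $\log p/\log q$ irrational. The subsets
of $\NN$ that are recognizable by finite automata both in base $p$ and in base
$q$ are the finite unions of arithmetic progressions.}

\medskip

Cobham later showed that the characteristic sequences of the sets recognizable
in base $p$ are the codings of fixed points of substitutions of constant length
$p$ \cite{Cob72}. For a general substitution, the role of the base is played by
the dominating eigenvalue $\alpha$ of the incidence matrix, and one speaks of
$\alpha$-substitutive sequences. The corresponding extension of Cobham's
theorem was conjectured by G.~Hansel and proved by F.~Durand \cite{Dur11}.

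\begin{theo}[Durand]
\label{theo:main}
Let $\alpha$ and $\beta$ be multiplicatively independent Perron numbers.
A sequence over a finite alphabet is both $\alpha$-substitutive and
$\beta$-substitutive if and only if it is ultimately periodic.
\end{theo}

Special cases had been settled in \cite{Fab94,Dur98b,Dur02}. The proof in
\cite{Dur11} starts from the theorem of Durand and Rigo \cite{DR09} that the
recurrent factors of such a sequence appear with bounded gaps, itself a long
case analysis on growth types. The so-called ``good'' substitutions are then
covered by the main result of \cite{Dur02}. The others are handled by counting
concatenations of return words in a linearly recurrent sequence, using
\cite{Dur98a,DHS99}. Non-growing and erasing letters require the results of
\cite{Pan84,CN03}. We know of no other proof of the general statement. The
short proofs of Krebs \cite{Kre18} and of Coven, Dykstra and LeMasurier
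\cite{CDL14} concern constant length.

In this paper we prove Theorem~\ref{theo:main} without any of these results.
For the direct implication we take for granted only the Perron--Frobenius
theorem, Kronecker's theorem in dimension one and Hilbert's basis theorem. The
easy converse also needs Lind's theorem that every Perron number comes from a
primitive matrix.

Suppose $x$ is a coding by $\phi$ of a fixed point of $\sigma$, and also a
coding of a fixed point of $\tau$. After passing to a power of $\sigma$, some
letter $c$ of maximal growth occurs three times in $\sigma(c)$. We study the
words $W_n=\phi\sigma^n(c)$ in three steps.

\begin{enumerate}
\item
For infinitely many $n$, the word $W_n$ occurs in one word at two distinct but
very close positions. So it has a period much smaller than its length
(Lemma~\ref{lemma:small}).
\item
For a single suitable $n$, this periodicity gives finitely many commutation
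relations between words. By Hilbert's basis theorem they imply infinitely many
others, and all the $W_n$ have a common period $p$ (Lemma~\ref{lemma:common}).
\item
Every short and distant piece of the fixed point of $\tau$ has an iterate that
lands inside some $W_n$. So $x$ has period $p$ from some point on
(Lemma~\ref{lemma:spread}).
\end{enumerate}

Let us say what is borrowed. Obtaining local periods from a near coincidence of
two scales is the idea of Krebs \cite{Kre18}, who works with integer bases.
The weights of Section~\ref{subsec:growth} and the density statement of
Lemma~\ref{lemma:density} appear in \cite{Dur02}. Step (3) is a variant of the
first case of the syndeticity argument given there, which goes back to Cobham
and Hansel \cite{Cob69,Han98}. Lemma~\ref{lemma:compact} is a special case of
Ehrenfeucht's compactness property, proved by Albert and Lawrence \cite{AL85}
and by Guba \cite{Gub86}, and we give the usual matrix proof.
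Lemma~\ref{lemma:finite} is a standard finite monoid argument, see for instance
\cite{CT02}. The converse implication adapts \cite[Proposition~7]{Dur02}.

What appears to be new is the form of step (1) for arbitrary substitutions, the
use of compactness in step (2), and the order of the argument. The period is
found first, so that bounded gaps are never needed and the letters of smaller
growth are never analysed.

\section{Words, morphisms and substitutions}

We fix the notation and prove the one growth estimate that we need.

\subsection{Words and sequences}

Alphabets are finite, $A^*$ is the set of words over $A$, and $|w|$ is the
length of the word $w$. Positions in words and sequences are numbered from $0$.
We write $y_{[i,j)}=y_iy_{i+1}\cdots y_{j-1}$. This word is a {\em factor} of
$y$, and it {\em occurs} in $y$ at position $i$. A sequence is {\em ultimately
periodic} if it has the form $uv^\omega=uvvv\cdots$ with $v$ non-empty.

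A word $w$ has {\em period} $p\geq 1$ if $w_k=w_{k+p}$ whenever
$0\leq k<|w|-p$. Its factors then have period $p$ too. We use two immediate
facts.

\begin{enumerate}
\item[(P1)]
If $w$ occurs in some word at two positions that differ by $p\geq 1$, then $w$
has period $p$. In particular, if $wu=uw$ and $|u|=p$, then $w$ has period $p$.
\item[(P2)]
If $wu$ begins with $u$ and has period $p=|u|$, then $wu=uw$. Indeed, its
suffix of length $|w|$ is equal to its prefix of length $|w|$.
\end{enumerate}

\subsection{Morphisms and matrices}

A morphism $\phi:A^*\to C^*$ is {\em non-erasing} if no letter has empty image,
and is a {\em coding} if it maps letters to letters. (Requiring codings to be
onto only affects the choice of $C$.) Composition is written by juxtaposition.
The {\em incidence matrix} of $\sigma:A^*\to A^*$ has as $(a',a)$ entry the
number of occurrences of $a'$ in $\sigma(a)$.

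The spectral radius $\alpha$ of a non-negative square matrix is an eigenvalue,
called {\em dominating}, and every eigenvalue of modulus $\alpha$ is the product
of $\alpha$ by a root of unity. This is the Perron--Frobenius theorem, applied
to the irreducible diagonal blocks of a block triangular form
\cite[Chapter~4]{LM95}. The matrix is {\em primitive} if one of its powers has
only positive entries.

A {\em Perron number} is a real algebraic integer $\alpha>1$ whose other
conjugates have modulus less than $\alpha$. Lind's theorem \cite{Lin84} states
that every Perron number is the dominating eigenvalue of a primitive
non-negative integer matrix. Two reals $\alpha,\beta>1$ are {\em
multiplicatively independent} if $\log\alpha/\log\beta$ is irrational.

\subsection{Substitutions and substitutive sequences}

A {\em substitution} is any morphism $\sigma:A^*\to A^*$, possibly erasing. It
is {\em prolongable} on the letter $a$ if $\sigma(a)$ begins with $a$ and
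$|\sigma^n(a)|\to\infty$. The words $\sigma^n(a)$ are then prefixes of one
sequence $\sigma^\omega(a)$, which is fixed by $\sigma$.

\begin{defi}
\label{defi:sub}
A sequence is {\em $\alpha$-substitutive} if it can be written
$\phi(\sigma^\omega(a))$, where $\phi$ is a coding, $\sigma:A^*\to A^*$ is
prolongable on $a$, every letter of $A$ occurs in $\sigma^\omega(a)$, and the
incidence matrix of $\sigma$ has dominating eigenvalue $\alpha$.
\end{defi}

Replacing $\sigma$ by $\sigma^k$ leaves $\sigma^\omega(a)$ unchanged and
replaces $\alpha$ by $\alpha^k$. It does not affect multiplicative
independence.

\subsection{Growth and weights}
\label{subsec:growth}

\begin{prop}
\label{prop:weight}
Let $\sigma$, $a$ and $\alpha>1$ be as in Definition~\ref{defi:sub}, let
$y=\sigma^\omega(a)$, and let $\phi:A^*\to C^*$ be a non-erasing morphism. After
replacing $\sigma$ and $\alpha$ by a suitable power, there are positive reals
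$s_n$ with $s_{n+1}/s_n\to\alpha$ such that:
\begin{enumerate}
\item
for every word $w$ the {\em weight}
$\lambda(w)=\lim_n |\phi\sigma^n(w)|/s_n$ exists and is finite;
\item
$\lambda(y_{[0,i)})\to\infty$ as $i\to\infty$;
\item
some letter $c$ with $\lambda(c)>0$ occurs at least three times in $\sigma(c)$.
\end{enumerate}
\end{prop}

\begin{proof}
Passing to a power, we may assume that $\alpha$ is the only eigenvalue of
maximal modulus of the incidence matrix $M$. Let $d+1$ be the size of the
largest Jordan block for $\alpha$, and let $s_n=(n+1)^d\alpha^n$. The Jordan
form shows that $M^n/s_n$ converges to a non-zero matrix, which is
non-negative. For a letter $b$ we have
$|\phi\sigma^n(b)|=\sum_{e\in A}|\phi(e)|\,(M^n)_{e,b}$, with all
$|\phi(e)|>0$. This gives (1), and shows that some letter has positive weight.
Clearly
\[
\lambda(ww')=\lambda(w)+\lambda(w')
\quad\text{and}\quad
\lambda(\sigma(w))=\alpha\lambda(w).
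\]
Every letter occurs in some $\sigma^k(a)$, so $\lambda(a)>0$. Hence
$\lambda(\sigma^k(a))\to\infty$, which gives (2).

Call {\em descendants} of a letter $b$ the letters occurring in the words
$\sigma^k(b)$, $k\geq 0$. Among the letters of positive weight, choose $c$ with
as few descendants as possible. Since $\lambda(\sigma^k(c))\to\infty$, some
$\sigma^k(c)$ contains a letter $c'$ of positive weight at least three times.
The descendants of $c'$ are descendants of $c$, so by minimality the two sets
are equal. Thus $c$ occurs in some $\sigma^j(c')$, and hence at least three
times in $\sigma^{j+k}(c)$. We replace $\sigma$ by $\sigma^{j+k}$ and $s_n$ by
$s_{(j+k)n}$. This does not change $\lambda$, and gives (3).
\end{proof}

\section{Proof of Theorem \ref{theo:main}}

\subsection{Three known facts}

We include the proofs, which are short. The first fact is the only place where
multiplicative independence is used.

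\begin{lemma}
\label{lemma:density}
Let $(s_n)$ and $(t_m)$ be positive sequences with $s_{n+1}/s_n\to\alpha$ and
$t_{m+1}/t_m\to\beta$, where $\alpha,\beta>1$ are multiplicatively independent.
For every $\rho>0$ there is a sequence of pairs $(n,m)$ along which
\begin{equation}
\label{eq:rho}
n\to\infty,\qquad m\to\infty,\qquad t_m/s_n\to\rho .
\end{equation}
Moreover, $m$ can be taken in any given progression $m_0+q\NN$, $q\geq 1$.
\end{lemma}

\begin{proof}
The set $E$ of those $\rho>0$ for which such a sequence exists is closed in
$(0,\infty)$. It is not empty: if $n$ is large and $m$ is the least index with
$t_m\geq s_n$, then $1\leq t_m/s_n<t_m/t_{m-1}$, and we can extract a
convergent subsequence. Adding $1$ to $m$ or to $n$ shows that $E$ is stable
under multiplication by $\beta$ and by $\alpha^{-1}$. By Kronecker's theorem
\cite[Theorem~438]{HW79}, the set $\{\beta^j\alpha^{-i} : i,j\in\NN\}$ is dense
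in $(0,\infty)$. Hence $E=(0,\infty)$. For the last assertion, apply this to
the sequence $(t_{m_0+qm})_m$, whose ratios tend to $\beta^q$.
\end{proof}

\begin{lemma}
\label{lemma:compact}
Every set $R\subset A^*$ has a finite subset $R_0$ with the following property.
For every morphism $H:A^*\to C^*$ and every word $u\in C^*$, if $H(r)u=uH(r)$
holds for all $r\in R_0$, then it holds for all $r\in R$.
\end{lemma}

\begin{proof}
Take $2\times 2$ matrices $U$ and $X_a$, $a\in A$, whose entries are
independent indeterminates, and put $X_r=X_{r_0}\cdots X_{r_{k-1}}$ for
$r=r_0\cdots r_{k-1}$. By Hilbert's basis theorem, the ideal generated by the
entries of the matrices $X_rU-UX_r$, $r\in R$, is already generated by those
with $r$ in a finite set $R_0\subset R$.

Identify $C$ with $\{1,\dots,g-1\}$. The map
\[
\pi(b_0\cdots b_{k-1})=
\begin{pmatrix} g^k & \sum_i b_ig^i\\ 0&1\end{pmatrix}
\]
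is an injective morphism from $C^*$ to the multiplicative monoid of
$2\times2$ integer matrices. Specializing $X_a$ to $\pi(H(a))$ and $U$ to
$\pi(u)$ gives the result.
\end{proof}

\begin{lemma}
\label{lemma:finite}
Let $\tau:B^*\to B^*$ and $\psi:B^*\to C^*$ be morphisms and let $p\geq 1$.
There are $m_0\geq 0$ and $q\geq 1$ such that, for all $w\in B^*$ and all
$m\in m_0+q\NN$, the word $\psi\tau^{m}(w)$ has period $p$ if and only if
$\psi\tau^{m_0}(w)$ does.
\end{lemma}

\begin{proof}
The words of period $p$ are recognized by a finite automaton that remembers the
last $p$ letters read. Let $\eta$ be the morphism from $C^*$ to its transition
monoid $F$, so that $\eta(v)$ determines whether $v$ has period $p$. There are
only finitely many morphisms $B^*\to F$. Hence
$\eta\psi\tau^{m_0}=\eta\psi\tau^{m_0+q}$ for some $m_0\geq0$ and $q\geq 1$.
Composing on the right with powers of $\tau^q$, we get
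$\eta\psi\tau^{m}=\eta\psi\tau^{m_0}$ for all $m\in m_0+q\NN$.
\end{proof}

\subsection{Reduction of the problem}
\label{subsec:reduction}

Until the end of Lemma~\ref{lemma:spread} we suppose that
\[
x=\phi(y)=\psi(z),\qquad
y=\sigma^\omega(a)\in A^\NN,\qquad z=\tau^\omega(b)\in B^\NN .
\]
Here $\sigma$ and $\tau$ are as in Definition~\ref{defi:sub}, their dominating
eigenvalues $\alpha,\beta>1$ are multiplicatively independent, and
$\phi:A^*\to C^*$ and $\psi:B^*\to C^*$ are non-erasing morphisms, for instance
codings.

Passing to powers, we apply Proposition~\ref{prop:weight} on both sides. It
provides $s_n$, $\lambda$ and the letter $c$ for $(\sigma,\phi)$. For
$(\tau,\psi)$ it provides a sequence $t_m$ and a weight $\mu$. We set
\[
W_n=\phi\sigma^n(c),\qquad P_i=\lambda(y_{[0,i)}),\qquad Q_j=\mu(z_{[0,j)}).
\]
The sequences $(P_i)$ and $(Q_j)$ start at $0$, are non-decreasing and tend to
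infinity. The word $\sigma^{n+1}(c)$ contains three disjoint copies of
$\sigma^n(c)$. In particular $W_n$ is a factor of $W_{n+1}$, and $c$ occurs
infinitely often in $y$.

The two descriptions of $x$ will be compared through the following observation.

\begin{lemma}
\label{lemma:compare}
Let $\rho>0$ and let $(n,m)$ run through a sequence satisfying \eqref{eq:rho}.
Fix $i\leq i'$ and $j\leq j'$.
\begin{enumerate}
\item
If $\rho Q_j<P_i\leq P_{i'}<\rho Q_{j'}$, then eventually
$\phi\sigma^n(y_{[i,i')})$ occurs in $\psi\tau^m(z_{[j,j')})$ at a position
$(P_i-\rho Q_j+o(1))s_n$.
\item
If $P_i<\rho Q_j\leq\rho Q_{j'}<P_{i'}$, then eventually
$\psi\tau^m(z_{[j,j')})$ is a factor of $\phi\sigma^n(y_{[i,i')})$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $x=\phi\sigma^n(y)$, the word $\phi\sigma^n(y_{[i,i')})$ fills an interval
of positions of $x$ with endpoints $(P_i+o(1))s_n$ and $(P_{i'}+o(1))s_n$. As
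$x=\psi\tau^m(z)$ and $t_m/s_n\to\rho$, the word $\psi\tau^m(z_{[j,j')})$ fills
an interval with endpoints $(\rho Q_j+o(1))s_n$ and $(\rho Q_{j'}+o(1))s_n$.
\end{proof}

\subsection{Main lemmata and proof of Theorem \ref{theo:main}}

The next three lemmata are the three steps announced in the introduction.

\begin{lemma}
\label{lemma:small}
For every $\varepsilon>0$ there are infinitely many $n$ such that $W_n$ has a
period at most $\varepsilon s_n$.
\end{lemma}

\begin{proof}
Choose $\rho>0$ such that:
\begin{enumerate}
\item[(a)]
$\rho\,\mu(e)>\lambda(\sigma(c))$ for every letter $e\in B$ with $\mu(e)>0$;
\item[(b)]
$P_i-\rho Q_j\neq P_{i'}-\rho Q_{j'}$ for all $i,i',j,j'$ with
$P_i\neq P_{i'}$.
\end{enumerate}
This is possible because (a) holds for all large $\rho$, while (b) excludes
only countably many values.

Call the numbers $\rho Q_j$ {\em cut points}, and attach to an occurrence
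$y_{[i,i')}$ the interval $[P_i,P_{i'}]$. By (a), the interval attached to an
occurrence of $\sigma(c)$ contains at most one cut point. It also contains the
intervals attached to three occurrences of $c$. The first and the third of
these are disjoint, so one of them contains no cut point. Since $\sigma(c)$
occurs infinitely often in $y=\sigma(y)$, there are infinitely many $i$ such
that $y_i=c$ and, for some $j=j(i)$,
\[
\rho Q_{j}<P_i<P_{i+1}<\rho Q_{j+1}.
\]

For these $i$, put $\delta_i=P_i-\rho Q_{j(i)}$. These numbers lie in the
bounded interval $[0,\rho\max_{e\in B}\mu(e)]$. They are pairwise distinct by
(b), because $\lambda(c)>0$ makes the corresponding $P_i$ pairwise distinct. By
the pigeonhole principle, two of these indices $i,i'$ satisfy
\[
z_{j(i)}=z_{j(i')}=:e
\quad\text{and}\quad
0<\delta_{i'}-\delta_i<\varepsilon .
\]
Take a sequence of pairs $(n,m)$ satisfying \eqref{eq:rho}. By
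Lemma~\ref{lemma:compare}(1), the word $W_n$ eventually occurs in
$\psi\tau^m(e)$ at two positions $(\delta_i+o(1))s_n$ and
$(\delta_{i'}+o(1))s_n$. Their difference is eventually positive and less than
$\varepsilon s_n$. By (P1) it is a period of $W_n$.
\end{proof}

The difficulty in the next step is that consecutive occurrences of $c$ may be
separated by infinitely many different words. For $c\mapsto ccec$,
$e\mapsto ee$, all the words $ce^{2^k}c$ occur. Lemma~\ref{lemma:compact} says
that checking finitely many of them is enough, and that the same finite set
works at every scale.

\begin{lemma}
\label{lemma:common}
There is an integer $p\geq 1$ such that every $W_n$ has period $p$.
\end{lemma}

\begin{proof}
Let $R$ be the set of words $r$ such that $r$ begins with $c$ and $rc$ is a
factor of some $\sigma^k(c)$. Let $R_0\subset R$ be given by
Lemma~\ref{lemma:compact}. Since each $\sigma^k(c)$ is a factor of the next, we
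can fix $k$ such that $rc$ is a factor of $\sigma^k(c)$ for all $r\in R_0$.

We have $|W_n|/s_{n+k}\to\lambda(c)\alpha^{-k}>0$. By Lemma~\ref{lemma:small},
we can therefore fix $n$ such that $W_{n+k}$ has a period $p\leq|W_n|$. Let
$H=\phi\sigma^n$, and let $u$ be the prefix of length $p$ of $H(c)=W_n$.

Let $r\in R_0$. The word $H(r)u$ is a prefix of $H(rc)$, which is a factor of
$W_{n+k}$, so it has period $p$. It begins with $u$ because $r$ begins with
$c$. By (P2),
\[
H(r)u=uH(r).
\]
By the choice of $R_0$, this relation holds for all $r\in R$. By (P1), $H(r)$
has period $p$ for all $r\in R$.

Now let $l\geq 0$. The word $\sigma^{l+1}(c)$ contains three disjoint copies of
$\sigma^l(c)$, and the two outer copies contain the letter $c$. So the middle
copy is a factor of a word of $R$. Hence $W_{n+l}=H(\sigma^l(c))$ has period
$p$. Finally, $W_0,\dots,W_{n-1}$ are factors of $W_n$.
\end{proof}

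\begin{lemma}
\label{lemma:spread}
With $p$ as in Lemma~\ref{lemma:common}, we have $x_N=x_{N+p}$ for all large
$N$.
\end{lemma}

\begin{proof}
Let $m_0$ and $q$ be given by Lemma~\ref{lemma:finite}, and put
$G=\psi\tau^{m_0}$. Then $x=G(z_0)G(z_1)\cdots$. Given $N$, let $G(z_j)$ and
$G(z_{j'-1})$ be the blocks of this decomposition containing the positions $N$
and $N+p$, and put $w=z_{[j,j')}$. At most $p+1$ letters of $w$, counted with
multiplicity, have a non-empty image under $G$. The others are erased by
$\tau^{m_0}$, since $\psi$ is non-erasing, and so have weight zero. Therefore
\[
Q_{j'}-Q_j\leq(p+1)\max_{e\in B}\mu(e).
\]
When $N\to\infty$ we have $j\to\infty$. Hence $Q_j\to\infty$ and
$Q_{j'}/Q_j\to 1$.

Fix $i$ with $y_i=c$ and $P_i>0$, and let $N$ be large enough that $Q_j>0$ and
$Q_{j'}/Q_j<P_{i+1}/P_i$. Then some $\rho>0$ satisfies
\[
P_i<\rho Q_j\leq\rho Q_{j'}<P_{i+1}.
\]
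By Lemmata~\ref{lemma:density} and~\ref{lemma:compare}(2), there are $n$ and
$m\in m_0+q\NN$ such that $\psi\tau^m(w)$ is a factor of $W_n$. Thus
$\psi\tau^m(w)$ has period $p$. By Lemma~\ref{lemma:finite}, so does $G(w)$.
As $G(w)$ covers the positions $N$ and $N+p$ of $x$, we get $x_N=x_{N+p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
A sequence that is both $\alpha$-substitutive and $\beta$-sub\-sti\-tu\-tive is
in the setting of Section~\ref{subsec:reduction}, so it is ultimately periodic
by Lemma~\ref{lemma:spread}.

Conversely, let $x=uv^\omega$, where we may assume that $k=|u|$ and $p=|v|$ are
both positive. We show that $x$ is $\alpha$-substitutive for every Perron
number $\alpha$. By Lind's theorem there is a substitution $\theta:D^*\to D^*$
whose incidence matrix $M$ is primitive with dominating eigenvalue $\alpha$. In
particular $\theta$ is non-erasing. Let
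\[
A=\{a_0,\dots,a_{k-1}\}\cup\bigl(D\times\{0,\dots,p-1\}\bigr),
\]
and define the morphism $\iota:D^*\to A^*$ by $\iota(d)=(d,0)\cdots(d,p-1)$.
For each $d\in D$, cut $\iota\theta(d)$ into $p$ non-empty words and call them,
in order, $\sigma(d,0),\dots,\sigma(d,p-1)$. Thus $\sigma\iota=\iota\theta$.
Fix $d_0\in D$ and put
\[
\sigma(a_0)=a_0\cdots a_{k-1}\,\iota(d_0),
\qquad
\sigma(a_i)=\iota(d_0)\quad(0<i<k).
\]
Then $\sigma^n(a_0)=a_0\cdots a_{k-1}\,\iota(w_n)$ for $n\geq1$, where
$w_1=d_0$ and $w_{n+1}=d_0^k\,\theta(w_n)$. The word $w_{n+1}$ ends with
$\theta^n(d_0)$. Hence $\sigma$ is prolongable on $a_0$ and, by primitivity,
every letter of $A$ occurs in $\sigma^\omega(a_0)$. The coding
$a_i\mapsto u_i$, $(d,i)\mapsto v_i$ sends $\sigma^\omega(a_0)$ to $x$.

The incidence matrix of $\sigma$ is block triangular. The block of the letters
$a_i$ has no eigenvalue other than $0$ and $1$. Let $M'$ be the other diagonal
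block. As $\sigma^n\iota=\iota\theta^n$, the sum of the entries of $(M')^n$ is
$p$ times the sum of the entries of $M^n$. Taking $n$-th roots shows that $M'$
has spectral radius $\alpha$. So $\alpha$ is the dominating eigenvalue for
$\sigma$.
\end{proof}

\subsection{Non-erasing morphisms in place of codings}

Section~\ref{subsec:reduction} only required $\phi$ and $\psi$ to be
non-erasing, and the composition of a non-erasing morphism with a coding is
non-erasing. Lemma~\ref{lemma:spread} therefore also proves the last theorem of
\cite{Dur11}.

\begin{theo}
Let $\alpha,\beta>1$ be multiplicatively independent. If a sequence is the
image of an $\alpha$-substitutive sequence under a non-erasing morphism, and
also the image of a $\beta$-substitutive sequence under a non-erasing morphism,
then it is ultimately periodic.
\end{theo}

This fails for erasing morphisms, which can lower the growth rate; see
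\cite{Dur11,CLR16}.

\begin{thebibliography}{DHS99}

\bibitem[AL85]{AL85}
M.~H. Albert and J.~Lawrence.
\newblock A proof of Ehrenfeucht's conjecture.
\newblock {\em Theoret. Comput. Sci.}, 41:121--123, 1985.

\bibitem[CDL14]{CDL14}
E.~M. Coven, A.~Dykstra, and M.~LeMasurier.
\newblock A short proof of a theorem of Cobham on substitutions.
\newblock {\em Rocky Mountain J. Math.}, 44:19--22, 2014.

\bibitem[CLR16]{CLR16}
\'E.~Charlier, J.~Leroy, and M.~Rigo.
\newblock Asymptotic properties of free monoid morphisms.
\newblock {\em Linear Algebra Appl.}, 500:119--148, 2016.

\bibitem[CN03]{CN03}
J.~Cassaigne and F.~Nicolas.
\newblock Quelques propri\'et\'es des mots substitutifs.
\newblock {\em Bull. Belg. Math. Soc. Simon Stevin}, 10:661--676, 2003.

\bibitem[Cob69]{Cob69}
A.~Cobham.
\newblock On the base-dependence of sets of numbers recognizable by finite
automata.
\newblock {\em Math. Systems Theory}, 3:186--192, 1969.

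\bibitem[Cob72]{Cob72}
A.~Cobham.
\newblock Uniform tag sequences.
\newblock {\em Math. Systems Theory}, 6:164--192, 1972.

\bibitem[CT02]{CT02}
O.~Carton and W.~Thomas.
\newblock The monadic theory of morphic infinite words and generalizations.
\newblock {\em Inform. and Comput.}, 176:51--65, 2002.

\bibitem[DHS99]{DHS99}
F.~Durand, B.~Host, and C.~Skau.
\newblock Substitutional dynamical systems, Bratteli diagrams and dimension
groups.
\newblock {\em Ergodic Theory Dynam. Systems}, 19:953--993, 1999.

\bibitem[DR09]{DR09}
F.~Durand and M.~Rigo.
\newblock Syndeticity and independent substitutions.
\newblock {\em Adv. in Appl. Math.}, 42:1--22, 2009.

\bibitem[Dur98a]{Dur98a}
F.~Durand.
\newblock A characterization of substitutive sequences using return words.
\newblock {\em Discrete Math.}, 179:89--101, 1998.

\bibitem[Dur98b]{Dur98b}
F.~Durand.
\newblock A generalization of Cobham's theorem.
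\newblock {\em Theory Comput. Syst.}, 31:169--185, 1998.

\bibitem[Dur02]{Dur02}
F.~Durand.
\newblock A theorem of Cobham for non-primitive substitutions.
\newblock {\em Acta Arith.}, 104:225--241, 2002.

\bibitem[Dur11]{Dur11}
F.~Durand.
\newblock Cobham's theorem for substitutions.
\newblock {\em J. Eur. Math. Soc.}, 13:1799--1814, 2011. arXiv:1010.4009.

\bibitem[Fab94]{Fab94}
S.~Fabre.
\newblock Une g\'en\'eralisation du th\'eor\`eme de Cobham.
\newblock {\em Acta Arith.}, 67:197--208, 1994.

\bibitem[Gub86]{Gub86}
V.~S. Guba.
\newblock Equivalence of infinite systems of equations in free groups and
semigroups to finite subsystems.
\newblock {\em Mat. Zametki}, 40:321--324, 1986.

\bibitem[Han98]{Han98}
G.~Hansel.
\newblock Syst\`emes de num\'eration ind\'ependants et synd\'eticit\'e.
\newblock {\em Theoret. Comput. Sci.}, 204:119--130, 1998.

\bibitem[HW79]{HW79}
G.~H. Hardy and E.~M. Wright.
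\newblock {\em An Introduction to the Theory of Numbers}.
\newblock Oxford University Press, fifth edition, 1979.

\bibitem[Kre18]{Kre18}
T.~J.~P. Krebs.
\newblock A more reasonable proof of Cobham's theorem.
\newblock arXiv:1801.06704, 2018.

\bibitem[Lin84]{Lin84}
D.~Lind.
\newblock The entropies of topological Markov shifts and a related class of
algebraic integers.
\newblock {\em Ergodic Theory Dynam. Systems}, 4:283--300, 1984.

\bibitem[LM95]{LM95}
D.~Lind and B.~Marcus.
\newblock {\em An Introduction to Symbolic Dynamics and Coding}.
\newblock Cambridge University Press, 1995.

\bibitem[Pan84]{Pan84}
J.-J. Pansiot.
\newblock Complexit\'e des facteurs des mots infinis engendr\'es par morphismes
it\'er\'es.
\newblock In {\em ICALP 1984}, volume 172 of {\em Lecture Notes in Comput.
Sci.}, pages 380--389. Springer, 1984.

\end{thebibliography}

\end{document}
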